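# Analysis of the Jitter Limit in Timetag Bell Tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Distance-based analysis closes the coincidence-time loophole for continuously emitting sources, but violations have been established only when the timing jitter is small compared to the spacing between photon pairs. We determine when such a restriction is unavoidable. For Poisson sources with two settings and one detector per party, there is a sharp transition at detection efficiency 4/5. Below it, every source has a finite jitter limit, beyond which a classical source reproduces its timetag statistics exactly and no analysis can succeed. Above it, a fixed two-qubit state with fixed polarizer settings violates a distance-based Bell inequality at every pair rate and jitter, with a noise tolerance that depends on neither.

---

A Bell test asks whether the outcomes recorded by two separated parties could have been fixed before their measurement settings were chosen [1]. With a continuously pumped source, these outcomes are sequences of detection times. Pairing the detections by their proximity opens the coincidence-time loophole, since a local realistic (LR) source can make the times depend on the settings [2]. The loophole can be closed with fixed time slots, with settings-dependent windows [3], or with distances between entire timetag sequences [4]. Christensen *et al.* [5] showed that the last method is not deceived by a classical source, and that it finds a violation in quantum data for which fixed slots find none.

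These methods rely on the two detections from one pair being unusually close in time. Knill *et al.* [4] obtained simulated lower bounds on the tolerable jitter for efficiencies from 0.74 to 0.95, along with an LR source that approximately imitates a quantum one. Their results leave open whether jitter eventually defeats every analysis.

Work on Bell tests without pairing information suggests that it does. Coarse-grained counts of many independent pairs become local in the Gaussian limit [6]; the exception of Ref. [7] needs states that are not independent pairs. Exact counts can remain nonlocal [8–11]. In the tests of Refs. [8, 9, 11], however, the tolerable noise shrinks as the number of pairs grows, and the required efficiency, where studied, rises.

In this paper we show that the answer depends on whether the efficiency exceeds 4/5. We first describe the source model and state the result. We then define the analysis, construct the classical source for low efficiencies, and prove the violation for high efficiencies. The appendices prove the statement about counts on which the classical source rests. All results are analytical.

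## I. Timetag Bell Tests

We use a Poisson source model of the kind considered in Ref. [4]. Pairs are emitted at rate $r$. Alice and Bob choose settings $z,z'\in\{0,1\}$ uniformly and hold them fixed during a trial. A pair's photons pass the polarizers with probabilities $p^A_z$ and $p^B_{z'}$, and both pass with probability $p_{zz'}$. Each transmitted photon is independently detected with probability $\eta$. Its timetag is the emission time plus an independent error $\tau J_A$ or $\tau J_B$, where $\tau$ sets the scale of the jitter.

The two timetag sequences are therefore a superposition of Poisson processes of singles and pairs. Their distribution is fixed by the total rates $\eta rp^A_z$ and $\eta rp^B_{z'}$ and by the pair intensity $\eta^2rp_{zz'}K(t-t')$. Here $K$ is the distribution of $\tau(J_A-J_B)$.

The statistics are LR if the four sequences $A_0,A_1,B_0,B_1$ have a joint distribution with these two-party marginals [12]. Single pairs can violate a Bell inequality precisely when $\eta>2/3$ [13, 14]. Our result is the corresponding threshold for unlimited jitter.

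**Theorem.**

(a) *Let $\eta<4/5$. For any pass probabilities, and any $J_A,J_B$ with densities, there is a finite $R$ such that the timetag statistics on the whole time axis are exactly LR whenever $r\tau\ge R$.*

(b) *Let $\eta>4/5$. There are a two-qubit state and polarizer settings, depending only on $\eta$, that violate a Bell inequality for every $r>0$ and every jitter distribution, given sufficiently long trials. The same holds throughout a neighborhood of these pass probabilities that depends only on $\eta$.*

The source model is used only to predict the statistics. The validity of the following test does not depend on it.

## II. Analysis Description

Each party divides a trial into predefined windows of length $T$. A window receives the bit 1 if its number of detections reaches a threshold, and 0 otherwise. The threshold is $n$ at setting 0 and $\kappa n$ at setting 1. Since the bits are computed locally, every LR model obeys the Clauser-Horne (CH) inequality [15] in Eberhard's form [13]:

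$$V=P(1,1|0,0)-P(1,0|0,1)-P(0,1|1,0)-P(1,1|1,1)\le0. \tag{1}$$

Here $P(a,b|z,z')$ is the distribution of one window's bits. We will take $T$ much longer than the jitter and make no attempt to identify pairs.

To quantify the evidence, let $H$ be the fraction of a trial's windows in which the parties' bits differ. This is a distance function in the sense of Refs. [4, 16], because every deterministic LR assignment satisfies

$$H_{11}\le H_{10}+H_{00}+H_{01}. \tag{2}$$

Suppose the source model predicts $V>0$. The predicted means $\bar H_{zz'}$ then satisfy $\bar H_{11}-\bar H_{10}-\bar H_{00}-\bar H_{01}=2V$. Declare a trial won if $|H-\bar H_{zz'}|\le V/3$. By Eq. (2), no assignment wins at all four settings pairs. An LR source therefore wins with probability at most 3/4, whatever happened in earlier trials. For the Poisson source, the ergodic theorem shows that the winning probability $\omega$ tends to 1 as the number of windows grows.

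For $\omega>3/4$, assign the test factor $4\omega/3$ to a win and $4(1-\omega)$ to a loss. Its LR expectation is at most 1, so the inverse product of the factors bounds the $p$-value without independence or Gaussian assumptions [17]. The expected $\log_2$-$p$-value bound per trial tends to $\log_2(4/3)$.

No test factor does better. Any three of the four two-party distributions can be joined as a Markov chain. Averaging the four resulting LR models gives a distribution that is at least 3/4 times the true one. Every test factor thus has true expectation at most 4/3, and Jensen's inequality bounds its expected logarithm. Amplification by repetition is a familiar idea; see, for example, Ref. [18].

## III. An Exact Classical Source

We now prove part (a). Discarding detections is a local operation, so we may assume $2/3<\eta<4/5$.

Label $A_1,B_0,A_0,B_1$ as the nodes $1,2,3,4$ of a cycle. Its edges are the four settings pairs. We call $12$, $23$ and $34$ the *path edges*. Given $\rho$, put $\rho_e=\rho$ on the path edges and $\rho_{41}=0$. Let $P_e$ be the distribution of $(U+W,U'+W)$, where $U,U',W$ are independent Poisson variables with means $(1-\rho_e)\mu$, $(1-\rho_e)\mu$ and $\rho_e\mu$. The appendices establish the following.

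**Proposition.** *For $2/3<\rho<4/5$ and all sufficiently large $\mu$, there is a probability distribution of four counts whose edge marginals are exactly the $P_e$.*

The classical source is a superposition of independent LR parts. Rates and pair intensities add under superposition.

**Reduction to one type of source.** For $u\in(0,1)$, keep the nodes and edges whose pass probability exceeds $u$. This is a subgraph, because $p_{zz'}\le\min(p^A_z,p^B_{z'})$. Integrating over $u$ and separating connected components splits the source into finitely many sources. Each has a rate proportional to $r$ and pass probabilities equal to 0 or 1.

A component containing all cycle edges between its nodes is a deterministic local assignment, and remains LR after loss and jitter. Every other component is a path through all four nodes. Up to relabeling, it remains to simulate a source with rate $\nu\propto r$ at every node, pair intensity $\nu\eta K$ on the path edges, and no pairs on edge $41$.

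**Blocks.** Choose $\rho\in(\eta,4/5)$ and set $\varphi=(\eta-2/3)/(\rho-2/3)$. Then

$$0<\varphi<1,\qquad \eta-\varphi\rho=\tfrac23(1-\varphi)>0. \tag{3}$$

Divide time into cells $C_m$ of width $\Delta$. For $t\in C_{m+j}$ and $t'\in C_m$, put $S(t,t')=k_j$. We can choose $\Delta$ and finitely many nonzero $k_j>0$ such that

$$\sum_j k_j\Delta=1,\qquad \varphi\rho\, S(t,t')\le\eta K(t-t').$$

Indeed, $K$ is a convolution of densities and hence lower semicontinuous. Fatou's lemma shows that $\sum_j\Delta\inf_{|u-j\Delta|\le\Delta}K(u)\to1$ as $\Delta\to0$. Since $\varphi\rho<\eta$, we can truncate and normalize this sum.

For every $m$ and every $j$ with $k_j>0$, independently draw four counts from the Proposition with $\mu=\varphi\nu k_j\Delta^2$. Place Alice's timetags uniformly in $C_{m+j}$ and Bob's uniformly in $C_m$. This produces Poisson singles and pairs, with rate $\varphi\nu$ at each node and pair intensity $\nu\varphi\rho S$ on the path edges.

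When the jitter is rescaled, $\Delta\propto\tau$ and $k_j\propto1/\tau$. Each $\mu$ is therefore proportional to $r\tau$, and the Proposition applies once $r\tau$ is large enough.

**Remainder.** We still need the rate $(1-\varphi)\nu$ and the nonnegative pair intensity $\nu(\eta K-\varphi\rho S)$. By Eq. (3), both marginals of the latter equal the constant $\frac23(1-\varphi)\nu$. Emit Poisson clusters on the node sets

$$\{1,2,3\},\ \{2,3,4\},\ \{1,2\},\ \{3,4\},\ \{1\},\ \{4\},$$

each at rate $(1-\varphi)\nu/3$. Within a cluster, generate the times successively using the normalized remaining pair intensity. Each node lies in three of these sets, each path edge in two, and edge $41$ in none. This supplies the remainder and proves part (a).

## IV. Sources with Violation

For part (b) we use Hardy's correlations [19], which also attain the single-pair threshold [14]. Take

$$|\psi\rangle=\sqrt{1-2v^2}\,|00\rangle+v|01\rangle+v|10\rangle .$$

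Setting 1 transmits $|1\rangle$. Setting 0 transmits the state proportional to $v|0\rangle-\sqrt{1-2v^2}\,|1\rangle$. Then

$$p^A_0=p^B_0=p_{01}=p_{10}=p,\qquad p_{00}=\chi p,\qquad p^A_1=p^B_1=v^2,\qquad p_{11}=0,$$

where $p=v^4/(1-v^2)$ and $\chi=(1-2v^2)/(1-v^2)$.

The idea is to look at rare bursts. A burst of $n$ pairs at settings $(0,0)$ forces an LR model to assign more than $n/2$ detections to each party at settings $(1,1)$. Since $p_{11}=0$, this requires more than $n$ pairs, which is far less likely.

Let $\Lambda=rT$. The counts in one window have the form $(U+W,U'+W)$ with independent Poisson terms. Their means are $\eta p^A_z\Lambda$ and $\eta p^B_{z'}\Lambda$, and $W$ has mean $\eta qp_{zz'}\Lambda$, where

$$q=\eta\,\big\langle\max(0,\,1-\tau|J_A-J_B|/T)\big\rangle .$$

For every jitter distribution, $q\to\eta$ as $T\to\infty$.

With $D$ the binary relative entropy in nats,

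$$D(\tfrac12\Vert\eta)+\ln\eta=\tfrac12\ln\frac{\eta}{4(1-\eta)},$$

which is positive exactly when $\eta>4/5$. We can therefore fix $v>0$, $\epsilon>0$ and $1/2<\kappa<q_0<\eta$, depending only on $\eta$, such that

$$D(\kappa\Vert q)+\ln(\chi q)\ge3\epsilon\qquad\text{for } q_0\le q\le\eta.$$

Set $n=\lceil b\Lambda\rceil$ for a constant $b\ge\max(1,1/\epsilon)$. Take $T$ large enough that $q\ge q_0$ and $\Lambda\ge1$.

The first term of Eq. (1) is at least $P(W=n)$, and hence at least

$$F=e^{-\Lambda}\frac{(\chi q\eta p\Lambda)^n}{n!}\ge\Big(\frac{\chi q\eta p}{2eb}\Big)^n. \tag{4}$$

For the second term, Alice has at least $n$ detections with probability at most $(\eta p\Lambda)^n/n!$. Each of them independently has a partner in Bob's window with probability $q$. The Chernoff bound shows that this term is at most

$$\frac{(\eta p\Lambda)^n}{n!}\,e^{-nD(\kappa\Vert q)}\le Fe^{-2\epsilon n}. \tag{5}$$

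The third term obeys the same bound.

For the fourth term, apply Markov's inequality to $b^{N_A+N_B}$, where $N_A,N_B$ are the counts. Its expectation is $e^{2\eta v^2\Lambda(b-1)}\le e^n$, so the term is at most

$$e^nb^{-2\kappa n}\le F\Big(\frac{2e^2\,b^{1-2\kappa}}{\chi q\eta p}\Big)^n. \tag{6}$$

Because $\kappa>1/2$, we can fix $b$, depending only on $\eta$, so that this is also at most $Fe^{-2\epsilon n}$. Thus

$$V\ge F\,(1-3e^{-2\epsilon n})>0\qquad\text{for } n\ge1/\epsilon.$$

Finally, perturb the pass probabilities while keeping $b$ and $\kappa$ fixed. A nonzero $p_{11}$ multiplies the bound in Eq. (6) by at most $e^{p_{11}bn}$. Each negative term, divided by $F$, is again bounded by the $n$th power of a continuous function of $q$ and the pass probabilities. These bounds stay below $e^{-\epsilon n}$ in a neighborhood independent of the rate and the jitter. This proves part (b).

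## V. Discussion

There are three regimes. For $\eta\le2/3$, no violation is possible. For $2/3<\eta<4/5$, a source that violates the single-pair CH inequality still does so with fixed slots when $r\tau$ is small, but it is exactly LR when $r\tau$ is large. For $\eta>4/5$, suitable sources have no jitter limit, and by Sect. II their evidence per trial can approach the maximum of $\log_2(4/3)$ bits.

The classical sources of Refs. [4, 5] deceive a particular coincidence analysis, whereas the source of Sect. III cannot be distinguished from the quantum source by any statistic. Above 4/5, the finite lower bounds on tolerable jitter in Ref. [4] are replaced by an unlimited tolerance, which survives a fixed amount of noise and misalignment.

The theorem concerns what is possible in principle. The guaranteed violation in Eq. (4) is exponentially small in $rT$, so the test is impractical at large $r\tau$ and does not increase the significance of the data in Ref. [5]. Its reliance on rare events is also why it is consistent with macroscopic locality [6]. We have not evaluated $R$, settled the single value $\eta=4/5$, or treated dead time or additional detectors.

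## Appendix A: Extension of Large Deviations

The Proposition requires that a rare fluctuation on one edge never force a much rarer fluctuation on another. This appendix proves that property for the exponents. It is a large-deviation version of the absence of a Hardy paradox [19, 20].

Let $h(x)=x\ln x-x+1$ and $\ell_e(x)=1-\rho_e+\rho_ex$. The rate function, or *cost*, of the counts $(\mu x,\mu y)$ under $P_e$ is

$$I_e(x,y)=\min\big[(1-\rho_e)(h(s)+h(t))+\rho_eh(k)\big], \tag{A1}$$

where $s,t,k\ge0$ satisfy $x=(1-\rho_e)s+\rho_ek$ and $y=(1-\rho_e)t+\rho_ek$. By Lagrange multipliers, the minimum is attained at $k=st$. Thus $x=s\ell_e(t)$ and $y=t\ell_e(s)$, and we call $(s,t)$ the *tilt* of $(x,y)$. Substitution gives

$$I_e(x,y)-h(x)=(1-\rho_e)h(t)+s\big[\rho_eh(t)-h(\ell_e(t))\big]\ge0. \tag{A2}$$

Equality holds exactly when $y=\ell_e(x)$.

### 1. The critical efficiency

**Lemma 1.** *For $\rho=4/5$, any nonnegative values on one edge extend to all four nodes so that no other edge costs more than the given one.*

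We split $h$ into simpler costs and treat each separately. Write $w=x-1$. For a convex $g\ge0$ with $g(0)=0$, give edge $41$ the cost $g(w)+g(w')$, and give a path edge the cost

$$\min_k\big[\tfrac45g(k)+\tfrac15g(5w-4k)+\tfrac15g(5w'-4k)\big]. \tag{A3}$$

The lemma is the case $g(w)=h(1+w)$.

Fix a budget $c>0$. Say that $w'$ is *one step* from $w$ if Eq. (A3) is at most $c$. This relation is symmetric and convex. The extension property for $g$ follows from three statements, which cover edge $23$, edges $12$ and $34$, and edge $41$, respectively.

- (i) If $w,w'$ are one step apart, one step from each reaches values $u,u'$ with $g(u)+g(u')\le c$.
- (ii) If $w,w'$ are one step apart, two steps from $w'$ reach a value $u$ with $g(w)+g(u)\le c$.
- (iii) If $g(w)+g(w')\le c$, three steps lead from $w$ to $w'$.

For values of equal sign, it suffices to check (iii) with $w'=0$. To see this, let $w'$ lie between 0 and $w$. The choice $k=w$ reaches $4w/5$ in one step, and also reaches $w'$ if it lies between $4w/5$ and $w$. One step can be turned into three by going back and forth. Convexity then covers the values between 0 and $4w/5$.

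**Quadratic costs with a floor.** Let $g(w)=w^2$ for $w\ge-a$, and $g=\infty$ otherwise, where $a>0$. Write $|w|=\sqrt c\cos\phi$ with $0\le\phi\le\pi/2$, and put $j=\min(\sqrt c\sin\phi,2|w|)$.

One step reaches the absolute value $0.8|w|-0.4j$, with the same sign as $w$. For $w\ge0$ use $k=w-j/2$, at cost $w^2+j^2$. For $w<0$ use $k=w$, at cost $w^2+0.8j^2$. Each step thus increases $\phi$ by at least $\phi_0=\arctan\frac12$, or brings it to $\pi/2$.

Even without the floor, two values one step apart are the projections of a planar vector of length at most $\sqrt c$ onto directions at angle $\arccos\frac45=\pi/2-2\phi_0$. Hence $\phi+\phi'\ge\pi/2-2\phi_0$. Two more steps bring this sum to at least $\pi/2$, which proves (i) and (ii).

For (iii), let $w\ge0\ge w'$ and use the chain

$$w,\qquad 0.8w+0.4w',\qquad 0.44w+0.8w',\qquad w'.$$

Take $k=w+w'/2$, $k=0.55w+0.75w'$ and $k=w'$ in turn. All arguments of $g$ are at least $w'$, so the floor is respected. The costs are

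$$w^2+w'^2,\qquad 0.89w^2-0.06ww'+0.85w'^2,\qquad 0.968w^2+w'^2,$$

and none exceeds $w^2+w'^2$.

**One-sided powers.** Let $g(w)=w^\alpha$ for $w\ge0$, and $g=\infty$ otherwise, where $\alpha=n/(n-1)$ and $n\ge3$ is an integer. By scaling, take $c=1$.

For $w\in[0,1]$, let $m(w)$ be the least value one step from $w$. This function is convex and nondecreasing. Put $b_0=\ln\frac54$ and $d=b_0/(n-1)$. Spending a fraction $\gamma$ of the budget on the first term of Eq. (A3), and the rest on the second, shows that

$$m(w)^\alpha\le e^{-d}\gamma\quad\text{if}\quad w\le X(\gamma):=0.8^{1/n}\gamma^{1/\alpha}+0.2^{1/n}(1-\gamma)^{1/\alpha}. \tag{A4}$$

The function $X$ is concave, and

$$X(\tfrac45)=1,\qquad X(\tfrac12)=0.8^{1/n}\cosh\tfrac{\ln2}{n},\qquad X(\tfrac15)=0.8\cosh\big[(1-\tfrac2n)\ln2\big].$$

Consequently $m(1)\le0.8$ and $m(0.8)^\alpha\le0.2$. Taking $\gamma=0$ gives

$$m(w)=0\quad\text{if}\quad w^\alpha\le5^{-1/(n-1)}. \tag{A5}$$

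The last bound exceeds 0.44, and exceeds 0.5 for $n\ge4$. Three steps therefore always reach 0, proving (iii).

By Hölder's inequality, values one step apart satisfy $w,w'\le1$ and

$$3w+w'\le4N,\qquad w+3w'\le4N,\qquad N^n=0.8+0.2\,\frac{3^n+1}{4^n}.$$

The expressions $m(w)^\alpha+m(w')^\alpha$ and $w^\alpha+m(m(w'))^\alpha$ are convex and nondecreasing. It suffices to bound them by 1 at the vertices $(1,y)$, $(N,N)$ and $(y,1)$, where $y=4N-3\le N^4$. We have

$$\beta:=-n\ln N=b_0-\ln\Big(1+\frac{3^n+1}{4^{n+1}}\Big)\ge b_0-\frac{0.3115}{n}.$$

This is checked directly for $n=3,4$. For $n\ge5$, the quantity $n(3^n+1)/4^{n+1}$ is decreasing and below 0.3.

The function $B=-n\ln X$ is convex, and

$$B(\tfrac12)\le b_0-\frac{0.238}{n},\qquad B(\tfrac15)\le0.8318-\frac{0.614}{n}.$$

The first bound uses $\ln\cosh u\ge u^2/2-u^4/12$. For the second, regard $\ln X(\frac15)$ as a function of $1/n$. It starts at 0 with slope $-1.2\ln2$ and has second derivative at least $2.56\ln^22$. Interpolating between $\gamma=\frac15,\frac12,\frac45$ gives

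$$B\big(\tfrac{1+d}2\big)\le\Big(1-\frac d{0.6}\Big)\Big(b_0-\frac{0.238}n\Big)\le b_0-\frac{0.318}n\le\beta,$$

$$B(\tfrac15+d)\le0.8318-\frac{0.614}n-\frac d{0.3}\Big(0.6086-\frac{0.376}n\Big)\le0.8318-\frac{1.066}n\le4\beta.$$

Equation (A4) now yields

$$m(N)^\alpha\le e^{-d}\,\tfrac{1+d}2,\qquad m(y)^\alpha\le e^{-d}(\tfrac15+d),\qquad m(1)^\alpha\le\tfrac45e^{-d}.$$

Since $e^{-d}(1+d)\le1$, statement (i) follows.

For (ii), Eq. (A5) gives $m(m(y))=0$, which settles $(1,y)$. It also settles $(N,N)$ for $n\ge4$. For $n=3$, use $m(N)\le2^{-2/3}<X(0.05)$ and $N^\alpha<0.95$.

At $(y,1)$ we need $y^\alpha+m(0.8)^\alpha\le1$. For $n\ge8$ we have $X(0)>0.8$, so the second term vanishes. The other cases follow from Eq. (A4), from $y^\alpha\le e^{-4\beta/(n-1)}$, and from the table below, in which $X(\gamma)>0.81$ throughout.

| $n$ | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|
| Upper bound on $y^\alpha$ | 0.79 | 0.83 | 0.85 | 0.87 | 0.89 |
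| $\gamma$ | 0.20 | 0.15 | 0.15 | 0.10 | 0.10 |

**Combining the costs.** The convex conjugate of $h(1+w)$ is $\psi(p)=e^p-1-p$. Differentiation verifies that

$$\psi(p)=\int_0^\infty e^{-a}\psi_a(p)\,da+\sum_{n\ge3}\frac{\max(p,0)^n}{n!}, \tag{A6}$$

where $\psi_a(0)=0$ and $\psi_a'(p)=\max(p,-a)$. Up to constant factors, the conjugates of these components are the two families of costs just treated.

Let the given edge have tilt $(e^p,e^q)$. Its optimal deviations in Eq. (A1) are $\psi'(p)$, $\psi'(q)$ and $\psi'(p+q)$. Both $\psi'(p)$ and its cost $p\psi'(p)-\psi(p)$ are linear in $\psi$. Equation (A6) therefore splits the given values and their cost exactly among the components.

Extend each component, choosing the node values and the $k$'s of least Euclidean norm so that the choice is measurable. Then sum and integrate the extensions. This converges because $|w|\le f^*(w)+f(1)+f(-1)$ for each component $f$ with conjugate $f^*$. By Fenchel's inequality, the cost of the sum on each edge is at most the sum of the component costs. The latter is at most the given cost. Boundary points follow by continuity and compactness of the sublevel sets. This proves Lemma 1.

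### 2. A margin below the critical efficiency

For a small $\theta>0$, say that an edge point $(x,y)$ *belongs to* its endpoint $x$ if

$$|y-\ell_e(x)|\le\theta|x-1|.$$

Call it *free* if it belongs to neither endpoint.

**Lemma 2.** *For $2/3<\rho<4/5$ there are $\theta\in(0,0.1]$ and $c>0$ with the following properties.*

(a) *A free point on $e$ has an extension in which each other edge costs at most $I_e(x,y)-cM^2/(1+M)$, where $M=\max(|x-1|,|y-1|)$.*

(b) *For each value $x$ at a node, a value at the opposite node can be chosen so that the following holds. Whenever both incident edge points belong to $x$, the other two edges cost at most $h(x)-cM^2/(1+M)$, where $M=|x-1|$.*

To prove this, write $\rho=\frac45(1-\delta)+\frac14\delta$. At fixed tilt, the values and cost of an edge are affine in $\rho$. They split exactly into a part with $\rho=4/5$ and weight $1-\delta$, and a part with $\rho=1/4$ and weight $\delta$. The cost of a combined extension is at most the weighted sum of the costs. We extend the first part by Lemma 1 and obtain the margin from the second. Setting $k=1$ in Eq. (A1) gives

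$$I_e(u,u')\le\sum_{v=u,u'}(1-\rho_e)\,h\Big(1+\frac{v-1}{1-\rho_e}\Big). \tag{A7}$$

By convexity, a term with $v=1+\sigma(x-1)$ and $0\le\sigma\le1-\rho_e$ is at most $\sigma h(x)$.

For (a), let $(x'',y'')$ be the second part. Give each new node the value $\ell$ of its given neighbor, using $\rho=1/4$. By Eqs. (A2) and (A7), the other three edges cost at most $\max(h(x''),h(y''))$.

The inequality $u\ln(u/v)-u+v\ge(\sqrt u-\sqrt v)^2$ implies $\frac14h(t)-h(\frac{3+t}4)\ge\frac3{16}(\sqrt t-1)^2$. By Eq. (A2), the cost of $(x'',y'')$ therefore exceeds $h(x'')$ by at least $\frac3{16}G$, where $G=(1+\rho_es)(\sqrt t-1)^2$. Since $\rho_es\le4x$,

$$|y-\ell_e(x)|=(1-\rho_e)(1+\rho_es)|t-1|\le G+2\sqrt{G(5+4M)}.$$

For a free point, the left side is at least $\theta M/(1+\theta)$. Hence $G$ is at least a constant times $M^2/(1+M)$. The same argument applies to $y''$, proving (a).

For (b), first let $x\ge x_0$, with $x_0$ a large constant, and give the opposite node the value 1. The neighbors are at most $0.9x+0.1$. Equation (A7) gives $I_e(y,1)\le y\ln y+O(y+1)$, so both costs are at most $0.95h(x)$.

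For $x<x_0$, split at tilt $(x,1)$. In the first part, Lemma 1 and the equality case of Eq. (A2) give both neighbors their values $\ell_e(x)$. In the second part, give the opposite node the value 1, and let the neighbors absorb the entire deviation from $\ell_e(x)$. They then have the form $1+\sigma(x-1)$ with $-\theta/\delta\le\sigma\le\frac14+\theta/\delta$.

For small $\theta$, Eq. (A7) bounds the two costs in the second part by $h(x)/2$. For negative $\sigma$ this uses $h(u)\le(u-1)^2$ and $h(x)\ge(x-1)^2/(2x_0)$. The combined costs are at most $(1-\delta/2)h(x)$. Since $h(x)\ge M^2/(2+2M)$, statement (b) follows.

## Appendix B: An Exact Distribution for the Counts

Here we prove the Proposition. We start from a signed distribution with the correct marginals and keep its central part, which is positive. We then supply the tails using Lemma 2 and correct the small error left in the center.

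The positive constants $c,C$ depend only on $\rho$ and may change between lines. Throughout, $\mu$ is large and $L=\ln\mu$. The *level* of a tuple of counts is $\lambda=\max_i|a_i-\mu|/\sqrt\mu$. We use

$$P_e(a,b)\le e^{-\mu I_e(a/\mu,\,b/\mu)},\qquad P_e(\lfloor\mu x\rfloor,\lfloor\mu y\rfloor)\ge\frac{e^{-\mu I_e(x,y)}}{[\mu(1+x+y)]^C}. \tag{B1}$$

The first inequality is the Chernoff bound. The second follows by rounding the minimizer of Eq. (A1) and applying Stirling's formula.

### 1. The central part

Let $\Gamma$ be the symmetric matrix with unit diagonal, entries $\rho_e$ on the edges, and $\Gamma_{13}=\Gamma_{24}=\rho/2$. At $\rho=4/5$, its even and odd blocks under reversal of the path are

$$\begin{pmatrix}1&1.2\\1.2&1.8\end{pmatrix},\qquad\begin{pmatrix}1&0.4\\0.4&0.2\end{pmatrix}.$$

Both are positive definite, so $\Gamma$ is positive definite for $0\le\rho\le4/5$. With $u_i=e^{\zeta_i}-1$ and $d_i=2-2\cosh\zeta_i$, define a signed measure $Q$ on $\mathbb Z^4$ by

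$$\sum_aQ(a)e^{\zeta\cdot a}=e^{\mu f(\zeta)},\qquad f=\sum_iu_i+\sum_{i<j}\Gamma_{ij}u_iu_j-A(d_1d_3+d_2d_4).$$

Setting the two variables outside an edge to zero shows that $Q$ has edge marginals exactly $P_e$, for any constant $A$.

Consider $\zeta=i\vartheta$ with $\vartheta$ on the four-torus. For $A=0$, the real part of $f$ is negative in a punctured neighborhood of the origin. It is also negative on the four edge subtori, apart from the origin. Off these subtori, $d_1d_3+d_2d_4>0$. By compactness, a large fixed $A$ makes the real part negative for all $\vartheta\ne0$.

The gradient of $f$ at zero is $(1,1,1,1)$ and its Hessian is $\Gamma$. Hence, for small real $\xi$,

$$\operatorname{Re}f(\xi+i\vartheta)\le f(\xi)-c|\vartheta|^2,\qquad\vartheta\in[-\pi,\pi]^4.$$

Apply this to the inversion formula

$$Q(a)=(2\pi)^{-4}\int e^{\mu f(\xi+i\vartheta)-(\xi+i\vartheta)\cdot a}\,d\vartheta .$$

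Optimizing over small $\xi$ gives $|Q(a)|\le e^{-c\min(\lambda^2,\lambda\sqrt\mu)}$. For $\lambda\le L^5$, choose $\xi=O(\lambda/\sqrt\mu)$ with $\mu\nabla f(\xi)=a$. Rescaling $\vartheta$ by $\sqrt\mu$ and using dominated convergence gives, uniformly in this range,

$$Q(a)=\frac{(1+o(1))\,e^{\mu f(\xi)-\xi\cdot a}}{(2\pi\mu)^2\sqrt{\det\Gamma}}\ge c\mu^{-2}e^{-C\lambda^2}. \tag{B2}$$

Let $Q^0\ge0$ be the restriction of $Q$ to levels at most $L^4$, with edge marginals $Q^0_e$. Put $\varepsilon=e^{-L^3}$ and $D_e=P_e-(1-\varepsilon)Q^0_e$. Then

$$\tfrac\varepsilon2P_e\le D_e\le P_e\ \text{ everywhere},\qquad D_e\le2\varepsilon P_e\ \text{ at levels}\le L^3. \tag{B3}$$

For the lower bound, the negative part of $Q$ lies above level $L^5$ and has mass at most $e^{-cL^{10}}$, while $P_e\ge e^{-CL^8}$ on the support of $Q^0_e$. For the last bound, the discarded part of $|Q|$ has mass at most $e^{-cL^8}$, while $P_e\ge e^{-CL^6}$ at levels up to $L^3$.

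### 2. The tails

Call a count or an edge point *outer* if its level exceeds $L$. After division by $\mu$, an outer point is either free or belongs to exactly one endpoint. In the latter case its other endpoint has strictly lower level, because $\rho+\theta<1$.

Given any functions $0\le s_e\le\frac\varepsilon2P_e$, put $m_e=D_e-s_e\ge0$. Build a nonnegative measure $\Pi$ on four counts from two kinds of pieces, rounding new coordinates down.

1. For each free outer point $(a,b)$ on $e$, put mass $m_e(a,b)$ at its extension from Lemma 2(a).
2. For each node and outer count $a$, let $Z$ and $Z'$ be the total $m$-masses of the points belonging to it on the incident edges $e$ and $e'$. For each two such points $(a,b)$ and $(a,b')$, put mass $m_e(a,b)m_{e'}(a,b')/\max(Z,Z')$ at the extension from Lemma 2(b). Interpret $0/0$ as zero.

Let $s'_e$ be the incidental mass deposited on edge $e$. This counts the other three edges for pieces of the first kind, and the two nonincident edges for pieces of the second kind.

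Consider a piece originating at level $\lambda>L$. By Eqs. (B1) and (B3), its mass is at most $\omega_\lambda e^{-\mu I}$. Here $I$ is $I_e(a/\mu,b/\mu)$ or $h(a/\mu)$, according to its kind, and $\omega_\lambda$ is $2\varepsilon$ for $\lambda\le L^3$ and 1 otherwise. Lemma 2 supplies an exponent margin

$$\frac{c\lambda^2}{1+\lambda/\sqrt\mu}\ge\frac{cL\lambda}2 .$$

The new coordinates are polynomially bounded in $\mu$ and $\lambda$, by Eq. (A2). Equation (B1) therefore bounds the piece's contribution to $s'_e/P_e$, at any point, by $\omega_\lambda(\mu\lambda)^Ce^{-cL\lambda}$. There are polynomially many pieces per unit interval of levels, so

$$s'_e/P_e\le2\varepsilon e^{-cL^2}+e^{-cL^4}\le\varepsilon/2 .$$

Thus $s\mapsto s'$ maps a countable product of compact intervals into itself. It is continuous by dominated convergence, and the Schauder-Tychonoff theorem gives a fixed point $s'=s$.

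At the fixed point, let $E_e=D_e-\Pi_e$. This remainder vanishes at free outer points and is nonnegative at the other outer points. For each node and outer count, it vanishes on all points belonging to that count on at least one of the two incident edges. The $E_e$ also have matching one-node marginals, since $P_e$, $Q^0_e$ and $\Pi_e$ do.

It follows that $E_e$ vanishes at every outer point. Suppose otherwise, and let $\lambda_0$ be the least level of a count to which some remainder belongs. The remainder belonging to a count lies on a single edge. By equality of marginals, at least as much mass has that count as an endpoint on the other incident edge. This mass must belong to its other endpoints, which have higher level. Now sum over all nodes and outer counts. Each point is used at most once, as it has only one lower endpoint. The total outer remainder is then at most the remainder belonging to levels strictly above $\lambda_0$, a contradiction.

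### 3. The final correction

The remainder is now supported at levels at most $L$, and $|E_e|\le2\varepsilon$. Let $E_i$ be its one-node marginals and $E_\emptyset$ their common total mass. Let $u$ be the uniform distribution on counts of level at most $L$. With factors $u$ on the unused nodes, set

$$\hat E=\sum_eE_e\otimes u^{\otimes2}-\sum_iE_i\otimes u^{\otimes3}+E_\emptyset\,u^{\otimes4}.$$

Direct summation shows that $\hat E$ has edge marginals $E_e$ and that $|\hat E|\le18\varepsilon$ pointwise. On its support, Eq. (B2) gives $Q^0\ge e^{-CL^2}$, which is much larger than $\varepsilon$. Therefore

$$(1-\varepsilon)Q^0+\Pi+\hat E$$

is nonnegative and has edge marginals exactly $P_e$. This proves the Proposition.
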